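\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\reg}{reg}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Squarefree powers of nonpure simplicial forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linearly related squarefree power of the facet ideal of a pure
simplicial forest is known to have linear quotients. We remove the
purity hypothesis. For every simplicial forest and every squarefree
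power of its facet ideal, having linear quotients, being componentwise
linear and being componentwise linearly related are equivalent, and we
characterize these properties in terms of matchings. We also give a
cancellation-free recursion for the multigraded Betti numbers of all
squarefree powers of all simplicial forests. In particular, these
numbers do not depend on the field.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex on a finite set $V$, and let
$I(\Delta)$ be its facet ideal in $S=K[x_v:v\in V]$, where $K$ is a
field. The \emph{$p$-th squarefree power} $I(\Delta)^{[p]}$ is generated
by the products of $p$ pairwise coprime minimal generators of
$I(\Delta)$. It is nonzero as long as $p$ does not exceed the matching
number $\nu(\Delta)$.

For the simplicial forests of Faridi~\cite{Faridi}, the linearity of
these ideals has been studied in two directions. The starting point is
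Zheng's theorem that the facet ideal of a pure simplicial tree has a
linear resolution exactly when it has linear quotients~\cite{Zheng}.
Building on~\cite{KNQ}, Amalore Nambi, Navarra, Qureshi and Veer extended
it to all squarefree powers: if $\Delta$ is a pure forest of positive
dimension, then $I(\Delta)^{[p]}$ has linear quotients as soon as it is
linearly related, and this is decided by two conditions on
matchings~\cite[Theorem~4.9]{ANQV}. In the other direction, Namiq proved
that the facet ideal of an arbitrary forest is componentwise linear if
and only if it has linear quotients, with a criterion in terms of first
syzygies and an extension to ordinary
powers~\cite[Theorem~5.1, Corollary~5.2]{Namiq}; see
also~\cite[Question~1.1]{MS}.

These results leave open the powers $I(\Delta)^{[p]}$ with $p\geq2$ and
$\Delta$ not pure. Our first theorem covers every forest and every $p$.
For a squarefree monomial ideal $J$, let $J_{[D]}$ be the ideal generated
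by the squarefree monomials of degree $D$ in $J$. We call $J$
\emph{componentwise linearly related} if $J_{[D]}$ has linear first
syzygies whenever $D$ is the degree of a minimal generator of $J$.

\begin{IntroTheorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $\Delta$ be any simplicial forest and $1\leq p\leq\nu(\Delta)$. The
following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $I(\Delta)^{[p]}$ has linear quotients;
\item[\textnormal{(b)}] $I(\Delta)^{[p]}$ is componentwise linear;
\item[\textnormal{(c)}] $I(\Delta)^{[p]}$ is componentwise linearly
related.
\end{enumerate}
If no facet is a single vertex, they hold if and only if $\Delta$
satisfies \textnormal{(D1)$_p$} and \textnormal{(D2)$_p$} of
Definitions~\ref{def:D1} and~\ref{def:D2}, and they force
$p\geq\nu(\Delta)-1$.
\end{IntroTheorem}

Condition (D1)$_p$ says that every $(p+1)$-matching induces a connected
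subcollection. Condition (D2)$_p$ says that, of any two distinct
$p$-matchings, one can be moved toward the other by exchanging one facet
and using only one new vertex. Theorem~\ref{thm:main} also gives the
criterion when there are one-vertex facets. For pure $\Delta$, conditions
(a)--(c) are the three algebraic conditions of~\cite[Theorem~4.9]{ANQV}.

The nonpure case has obstructions of a new kind. For a pure forest, the
linearity of the highest power can be tested on pairs of matchings that
differ in one facet. Without purity, the only obstruction may be a pair
that differs in all $p$ facets (Example~\ref{ex:long}). Instead of the
induction on leaves used in~\cite{ANQV}, we sort the generators by degree
and break the ties by successive bisections.

It remains to describe the resolution when it is not linear. For $p=1$,
the multigraded Betti numbers were studied by Erey and Faridi~\cite{EF}.
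For forests of dimension one, Crupi, Ficarra and Lax~\cite{CFL} found
Betti splittings of the squarefree powers and determined their
regularity. For arbitrary graphs, even the linearity of the second
squarefree power can depend on the characteristic~\cite{NQT}. Our second
theorem rules out any such dependence for simplicial forests. We write
$\nu(U)$ for the largest size of a matching contained in $U\subseteq V$.

\begin{IntroTheorem}[Theorem~\ref{thm:betti}]\label{intro:betti}
Let $\Delta$ be a simplicial forest and $\emptyset\neq W\subseteq V$.
There is a recursively constructed set $\cP(W)$ of pairs $(U,y)$ with
$U\subseteq W$ and $y\in W\setminus U$, independent of $p$ and $K$, such
that for all $p\geq1$ and $i\geq0$
\[
\beta_{i,W}\bigl(I(\Delta)^{[p]}\bigr)=
\#\{(U,y)\in\cP(W):|W\setminus U|=i+1,\ \nu(U)<p\leq\nu(U\cup\{y\})\}.
\]
\end{IntroTheorem}

Section~\ref{sec:prelim} collects the facts on forests that we need. In
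Section~\ref{sec:related} we derive the combinatorial conditions from the
first syzygies, and in Section~\ref{sec:LQ} we use them to construct
linear quotients. Section~\ref{sec:betti}, which is independent of
Sections~\ref{sec:related} and~\ref{sec:LQ}, proves
Theorem~\ref{intro:betti}.

\section{Simplicial forests, intervals, and matchings}\label{sec:prelim}

Facets are nonempty, and $V$ may contain vertices lying in no facet. We
abbreviate $U\cup\{x\}$ and $U\setminus\{x\}$ to $U+x$ and $U-x$, and put
$x_U=\prod_{v\in U}x_v$. The \emph{induced subcollection} $\Delta_W$ is
generated by the facets contained in $W$, so that
$\nu(W)=\nu(\Delta_W)$.

A facet $F$ is a \emph{leaf} if there is no other facet, or if some facet
$G\neq F$ contains $F\cap H$ for all facets $H\neq F$. It is a \emph{good
leaf} if the sets $F\cap H$ form a chain. A \emph{simplicial forest} is a
complex in which every nonempty family of facets has a leaf. A
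\emph{special cycle} of length $k$ consists of distinct vertices $v_t$
and distinct facets $F_t$, $t\in\mathbb Z/k$, such that $F_t$ contains
$v_{t-1}$, $v_t$ and no other $v_u$. We identify a subtree of a tree with
its set of nodes.

\begin{Theorem}\label{thm:known}
Let $\Delta$ be a simplicial forest with at least one facet.
\begin{enumerate}
\item[\textnormal{(a)}] $\Delta$ has no special cycle of length at least
three, and it has a good leaf
\textnormal{\cite[Theorem~3.2, Corollary~3.4]{HHTZ}}.
\item[\textnormal{(b)}] There is a tree with node set $V$, called a host
tree, in which every facet is a subtree \textnormal{\cite{Lehel}}.
\end{enumerate}
\end{Theorem}

A sequence $X_1,\ldots,X_m$ of subtrees of a tree is a \emph{string} if
$X_t\cap X_{t+1}\neq\emptyset$ and $X_t\cap X_{t+2}=\emptyset$ for all
$t$. Subtrees have the Helly property, and their intersection graphs are
chordal, hence perfect~\cite[Chapter~4]{Golumbic}. We use this as
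follows.
\begin{enumerate}
\item[(T1)] Pairwise intersecting subtrees have a common node.
\item[(T2)] If the largest number of pairwise disjoint members of a
family of subtrees is $p$, then some set of $p$ nodes meets all members.
\item[(T3)] Nonconsecutive members of a string are disjoint. A subtree
meeting two members meets all the members between them.
\end{enumerate}
For the last assertion, apply (T1) to the given subtree and the subtrees
$X_1\cup\cdots\cup X_t$ and $X_t\cup\cdots\cup X_m$, whose intersection
is $X_t$.

From now on $\Delta$ is a simplicial forest.

\begin{Lemma}\label{lem:cycle}
Let $F,G$ be facets and $w\in F\cap G$. There is no sequence
$v_0,\ldots,v_k$ of vertices outside $F\cap G$, with $v_0\in F$ and
$v_k\in G$, in which any two consecutive terms lie in a facet avoiding
$w$. In particular, a facet meeting both $F\setminus G$ and
$G\setminus F$ contains $F\cap G$.
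\end{Lemma}

\begin{proof}
In a shortest such sequence we have $k\geq1$, the inner terms lie outside
$F\cup G$, and each of the $k$ connecting facets contains only two terms.
Together with $F$, $G$ and $w$ we obtain a special cycle of length $k+2$.
\end{proof}

The \emph{interval} $[F,G]$ is the set of facets contained in $F\cup G$.
For disjoint facets of a pure forest, the next lemma
is~\cite[Lemma~4.7]{ANQV}.

\begin{Lemma}\label{lem:interval}
For distinct facets $F,G$, the interval $[F,G]$ can be listed as
$F=H_0,H_1,\ldots,H_s=G$ so that every $H_t$ contains $F\cap G$, the sets
$H_t\setminus F$ strictly increase, and the sets $H_t\setminus G$
strictly decrease. Consequently $[H_t,H_u]=\{H_t,\ldots,H_u\}$ for
$t\leq u$.
\end{Lemma}

\begin{proof}
A member other than $F,G$ meets $F\setminus G$ and $G\setminus F$, so it
contains $F\cap G$. Suppose that $H,H'\in[F,G]$ and that $F\setminus G$
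has vertices $a\in H\setminus H'$ and $a'\in H'\setminus H$. Then
$H,H'\neq F$, so $G\setminus F$ has vertices $b\in H$ and $b'\in H'$. The
sequence $a',b',b$ contradicts Lemma~\ref{lem:cycle} for $F,H$ and $w=a$.
Thus the sets $H\setminus G$ form a chain, and by symmetry so do the sets
$H\setminus F$. As distinct facets are incomparable, the two orders are
strict and opposite.
\end{proof}

We call $H_{t+1}$ the \emph{successor} of $H_t$ in $[F,G]$. A family of
facets is \emph{convex} if it contains $[F,G]$ whenever it contains $F$
and $G$. The facets containing a given vertex form a convex family, and
so do those avoiding it.

A \emph{$p$-matching} $N$ is a set of $p$ pairwise disjoint facets. We
write $V_N$ for their union and call $|V_N|$ the \emph{degree} of $N$.
The following argument is from~\cite[Lemma~2.3, Theorem~3.2]{ANQV}.

\begin{Lemma}\label{lem:leaf}
If $M\neq N$ are $p$-matchings, then some facet of $M\setminus N$ meets
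at most one facet of $N$. Hence $V_M\not\subseteq V_N$, and the monomials
$x_{V_N}$ are the distinct minimal generators of $I(\Delta)^{[p]}$.
\end{Lemma}

\begin{proof}
The intersection graph of $(M\setminus N)\cup(N\setminus M)$ is bipartite
and chordal, so it is a forest and has fewer than $2|M\setminus N|$
edges. This gives the required facet. It is contained in no facet of $N$,
and therefore not in $V_N$.
\end{proof}

A \emph{pivot} of a $p$-matching $N$ replaces one facet $F\in N$ by a
facet $H$ that is disjoint from the other facets of $N$ and satisfies
$|H\setminus F|=1$. Note that $|H|\leq|F|$.

Let $G_p(W,D)$ be the graph on the $D$-subsets $U\subseteq W$ with
$\nu(U)\geq p$, in which $U,U'$ are adjacent if $|U\cup U'|=D+1$. The
criterion of Bigdeli, Herzog and Zaare-Nahandi takes the following form,
where the empty graph counts as connected.

\begin{Theorem}[{\cite[Corollary~2.2]{BHZ}}]\label{thm:BHZ}
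The ideal $(I(\Delta)^{[p]})_{[D]}$ has linear first syzygies if and only
if $G_p(W,D)$ is connected for every $W\subseteq V$.
\end{Theorem}

\section{Componentwise linearly related squarefree powers}
\label{sec:related}

In this section $1\leq p\leq\nu(\Delta)$, and every facet of $\Delta$ has
at least two vertices. We first express the condition on syzygies in
terms of pivots.

\begin{Lemma}\label{lem:confluence}
If $I(\Delta)^{[p]}$ is componentwise linearly related and
$W\subseteq V$, then any two $p$-matchings of $\Delta_W$ can be carried
to a common $p$-matching by pivots in $\Delta_W$.
\end{Lemma}

\begin{proof}
We first claim that if $|V_{N'}\setminus V_N|\leq1$, then pivots inside
$V_N\cup V_{N'}$ lead from $N$ either to $N'$ or to a matching of smaller
degree than $N$. Let $N'\neq N$, and let $H\in N'\setminus N$ meet at
most one facet of $N$. Since $|H|\geq2$, it meets exactly one, say $F$,
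and $F\notin N'$. Replacing $F$ by $H$ is a pivot. If the result $N''$
has the degree of $N$, then it misses only one vertex of
$V_N\cup V_{N'}$, so $|V_{N'}\setminus V_{N''}|\leq1$. The claim follows
by induction on $|N'\setminus N|$.

Fix a $p$-matching $M$ of $\Delta_W$ of least degree. We show by
induction on the degree $D$ of $N$ that pivots lead from $N$ to $M$. Take
a path $V_N=U_0,\ldots,U_m$ in $G_p(W,D)$ with $U_m\supseteq V_M$, and
$p$-matchings $N^t$ inside $U_t$ with $N^0=N$ and $N^m=M$. As long as
$N^t$ has degree $D$, we have $V_{N^t}=U_t$ and the claim applies to
$N^t,N^{t+1}$. So we reach $M$ or a matching of degree less than $D$.
\end{proof}

\begin{Definition}\label{def:D1}
The forest $\Delta$ satisfies (D1)$_p$ if $\Delta_{V_L}$ is connected for
every $(p+1)$-matching $L$.
\end{Definition}

For graphs, this is the condition that appears in~\cite{NQT}.

\begin{Lemma}\label{lem:D1}
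If $I(\Delta)^{[p]}$ is componentwise linearly related, then
\textnormal{(D1)$_p$} holds.
\end{Lemma}

\begin{proof}
A pivot replaces a facet by one that meets it, so a pivot in
$\Delta_{V_L}$ preserves the number of facets in each connected
component. By Lemma~\ref{lem:confluence}, these numbers are the same for
all $L-E$ with $E\in L$. Hence $L$ lies in one component.
\end{proof}

Condition (D1)$_p$ lets us number the facets of all $p$-matchings
coherently.

\begin{Lemma}\label{lem:frame}
Assume \textnormal{(D1)$_p$}. Then $\nu(\Delta)\leq p+1$. Moreover, there
are a tree $T$ whose nodes include $V$, distinct nodes $c_1,\ldots,c_p$,
and convex families $\cA_1,\ldots,\cA_p$ of facets such that:
\begin{enumerate}
\item[\textnormal{(i)}] for $F\in\cA_i$, the set $\wh F=F+c_i$ is a
subtree of $T$ containing no $c_j$ with $j\neq i$, and $\wh F\cap V=F$;
\item[\textnormal{(ii)}] every $p$-matching has a unique numbering
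$N=(N_1,\ldots,N_p)$ with $N_i\in\cA_i$;
\item[\textnormal{(iii)}] if a pivot replaces $N_i$ by $H$, then
$H\in\cA_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $p=\nu(\Delta)$, let $T$ be a host tree, and use (T2) to choose
$c_1,\ldots,c_p$ meeting all facets. Let $\cA_i$ consist of the facets
containing $c_i$ and no other $c_j$. Every facet of a $p$-matching
contains exactly one $c_j$, and all the assertions follow.

Otherwise fix a $(p+1)$-matching $L=\{E_0,\ldots,E_p\}$ and a host tree.
By (D1)$_p$, the set $V_L$ is a subtree, so exactly $p$ edges
$e_1,\ldots,e_p$ join different facets of $L$. Deleting them cuts the
host tree into \emph{regions} $Y_j\supseteq E_j$. The regions are the
nodes of a tree $T_L$ with edges $e_1,\ldots,e_p$. If $F\subseteq Y_j$ is
a facet, then the union of the matching $L-E_j+F$ is a subtree meeting
all regions. Therefore
\begin{equation}\label{eq:ends}
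\text{a facet inside $Y_j$ contains every end of an edge $e_i$ that lies
in $Y_j$.}
\end{equation}
Obtain $T$ by subdividing each $e_i$ with a new node $c_i$. Let $\cA_i$
consist of the facets contained in the union of the two regions joined by
$e_i$. This family is convex. Each of its members contains an end of
$e_i$, which gives (i).

Let $N$ be any matching, and let $J$ be the set of regions containing a
facet of $N$. By~\eqref{eq:ends}, each of them contains only one, and
each of the other $|N|-|J|$ facets of $N$ contains some $e_i$, but only
edges of the forest $T_L\setminus J$. If $J$ consists of all regions,
then $|N|=p+1$. If not, $T_L\setminus J$ has at most $p-|J|$ edges, so
$|N|\leq p$. This proves $\nu(\Delta)=p+1$.

If $|N|=p$, the same count shows that $T_L\setminus J$ is a tree whose
edges correspond bijectively to the facets of $N$ not contained in a
region. The facet containing $e_i$ must receive the index $i$. The
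remaining edges must be matched with incident regions in $J$. There is
exactly one way to do this: each region takes the first edge on its path
to $T_L\setminus J$. This proves (ii).

Finally, the facet $H$ in (iii) contains no $e_k$ with $k\neq i$, because
it misses $N_k$. Since $H$ meets $N_i$, it belongs to $\cA_i$.
\end{proof}

For the rest of this section we assume (D1)$_p$ and fix these data. We
call $N_i$ the \emph{$i$-th coordinate} of $N$, and write $\cC_i$ for the
set of all $i$-th coordinates. The notation $\wh F$ always refers to the
index with which $F$ is being considered. For different indices we have
$\wh F\cap\wh G=F\cap G$.

\begin{Definition}\label{def:D2}
A \emph{step from $N$ toward $M$} replaces one coordinate $N_i\neq M_i$
by its successor in $[N_i,M_i]$, provided that this successor misses the
other coordinates of $N$. The forest $\Delta$ satisfies (D2)$_p$ if, for
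any two distinct $p$-matchings, some step from one of them toward the
other is a pivot.
\end{Definition}

Theorem~\ref{thm:main} will show that (D2)$_p$ does not depend on the
choices made in Lemma~\ref{lem:frame}.

\begin{Lemma}\label{lem:string}
For $p$-matchings $M,N$, write $i\to j$ if $i\neq j$ and
$M_i\cap N_j\neq\emptyset$. If $i_1\to\cdots\to i_r$, then
$\wh N_{i_1},\wh M_{i_1},\ldots,\wh N_{i_r},\wh M_{i_r}$ is a string and
the indices $i_t$ are distinct. If $M\neq N$, there is a step from $N$
toward $M$.
\end{Lemma}

\begin{proof}
The sequence is a string by definition, and (T3) shows that the indices
are distinct. Note that $i\to j$ forces $N_i\neq M_i$ and $N_j\neq M_j$.
Following arrows, we find an index $i$ with $N_i\neq M_i$ and no outgoing
arrow. Then $N_i\cup M_i$ misses the other coordinates of $N$.
\end{proof}

\begin{Lemma}\label{lem:completion}
For $1\leq t\leq m$, let $X_t$ be a coordinate of a $p$-matching $N^t$.
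Let $\Lambda$ be the set of their indices, and suppose that
$A=\bigcup_t\wh X_t$ is a subtree. Then there are pairwise disjoint
facets $R_k$, $k\notin\Lambda$, such that $R_k$ is the $k$-th coordinate
of some $N^t$ and $\wh R_k\cap A=\emptyset$. Moreover, every $p$-matching
$Q$ with $V_Q\subseteq A\cup\bigcup_kR_k$ satisfies $Q_i\subseteq A$ for
all $i\in\Lambda$.
\end{Lemma}

\begin{proof}
The nodes $c_k$ outside $A$ are those with $k\notin\Lambda$. Each
component $Y$ of $T\setminus A$ is attached to a single node of $A$,
which lies in some $\wh X_t$. For all $c_k\in Y$ put $R_k=N^t_k$. Then
$\wh R_k$ avoids that node, so $\wh R_k\subseteq Y$. These facets have
the required properties.

Let $r_k$ be the node of $\wh R_k$ nearest to $A$. If $i\in\Lambda$ and
$Q_i\not\subseteq A$, then $\wh Q_i$ contains some $r_k$, and hence
$r_k\notin\wh Q_k$. Among all $k\notin\Lambda$ with $r_k\notin\wh Q_k$,
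choose one with $r_k$ farthest from $A$. Since $c_k\in\wh Q_k\cap\wh
R_k$, the node $r_k$ separates $\wh Q_k$ from $A$. As $Q_k\neq R_k$, some
vertex $v\in Q_k$ lies in a facet $R_l$ with $l\neq k$. The path from $v$
to $r_k$ passes through $r_l$ and lies in $\wh Q_k\cup\wh R_k$. Thus
$r_l\in\wh Q_k$. So $r_l\notin\wh Q_l$, although $r_l$ is farther from
$A$ than $r_k$, a contradiction.
\end{proof}

In particular, any $F,G\in\cC_i$ can be completed to $p$-matchings by the
same $p-1$ facets. Hence $\cC_i$ is convex.

\begin{Lemma}\label{lem:valley}
Suppose that \textnormal{(D2)$_p$} holds, or that $I(\Delta)^{[p]}$ is
componentwise linearly related. Let $F\neq G$ belong to $\cC_i$, and list
$[F,G]$ as $F=H_0,\ldots,H_s=G$. Then:
\begin{enumerate}
\item[\textnormal{(i)}] $|H_1\setminus F|=1$ or $|H_{s-1}\setminus G|=1$;
\item[\textnormal{(ii)}] $|H_1\setminus F|=1$ if and only if
$|H_1|\leq|F|$;
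\item[\textnormal{(iii)}] if $|H_1|>|F|$, then $|H_t|>|F|$ for all
$t\geq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Complete $F$ and $G$ by the facets $R_k$ of Lemma~\ref{lem:completion}.
For these two matchings, (D2)$_p$ is exactly (i). Under the other
hypothesis, apply Lemma~\ref{lem:confluence} to their union. Along both
sequences of pivots the $i$-th coordinate stays in $[F,G]$, and it
changes along at least one. Its first change gives (i), by
Lemma~\ref{lem:interval}.

Assertion (ii) follows from (i) for the pair $F,H_1$. If $|H_1|>|F|$,
then (i) for the pair $F,H_t$ gives $|H_{t-1}\setminus H_t|=1$, so
$|H_{t-1}|\leq|H_t|$ for all $t\geq1$. This proves (iii).
\end{proof}

\begin{Theorem}\label{thm:necessary}
If $I(\Delta)^{[p]}$ is componentwise linearly related, then $\Delta$
satisfies \textnormal{(D1)$_p$} and \textnormal{(D2)$_p$}.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:D1}, only (D2)$_p$ remains. Suppose that it fails for
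$M,N$. We renumber the indices as we go. There is a step from $M$ toward
$N$, say in coordinate $1$. It is not a pivot, so $|M_1|<|N_1|$ by
Lemma~\ref{lem:valley}.

Let $N_i^+$ be the successor of $N_i$ in $[N_i,M_i]$. By the same lemma,
$N_1^+\setminus N_1$ is a single vertex $y_1$. As no step from $N$ toward
$M$ is a pivot, $y_1$ lies in another coordinate, say $N_2$. Continuing
in this way, Lemma~\ref{lem:string} gives a chain $1\to\cdots\to r$ with
$r\geq2$ and
\[
N_i^+\setminus N_i=\{y_i\}\subseteq M_i\cap N_{i+1}\quad(i<r),
\qquad |N_r^+|>|N_r|.
\]
Let $A$ be the union of the string
$\wh N_1,\wh M_1,\ldots,\wh N_r,\wh M_r$. In both $M$ and $N$, replace
the coordinates of index $k>r$ by the facets $R_k$ of
Lemma~\ref{lem:completion}.

\emph{Claim.} Let $i\leq r$ and $H\in\cC_i$ with $H\subseteq A$. Assume
that $y_i\notin H$ if $i<r$, and that $|H|\leq|N_r|$ if $i=r$. Then
$H=N_1$ if $i=1$, and $y_{i-1}\in H$ if $i>1$.

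For $j<r$, the subtrees $\wh N_j+y_j$ and $\wh N_{j+1}$ meet only in
$y_j$. By (T1), every subtree meeting $\wh N_j$ and $\wh N_{j+1}$
contains $y_j$. Thus $\wh H$ misses $\wh N_{i+1}$ if $i<r$, and we may
assume that it misses $\wh N_{i-1}$ if $i>1$. By (T3),
$H\subseteq M_{i-1}\cup N_i\cup M_i$, where $M_0=\emptyset$. If
$H\in[N_i,M_i]$, then the assumption on $H$ and
Lemmas~\ref{lem:interval} and~\ref{lem:valley}(iii) give $H=N_i$, and the
claim holds.

Otherwise $i>1$. Put $B=M_{i-1}$ and $y=y_{i-1}\in B\cap N_i$. There is a
vertex $b\in(H\cap B)\setminus(N_i\cup M_i)$. Suppose that $y\notin H$.
By Lemma~\ref{lem:cycle}, $H$ misses $N_i\setminus B$. Hence
$H\in[B,M_i]$, and since $H\neq B$ there is $v\in H\cap M_i$. Choose
$v'\in N_i^+\setminus N_i\subseteq M_i$, and recall that
$B\cap M_i=\emptyset$. There are three cases.
\begin{itemize}
\item If $y\in N_i^+$, the sequence $b,v,v'$ contradicts
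Lemma~\ref{lem:cycle} for $B,N_i^+$ and $w=y$.
\item If $y\notin N_i^+$ and $N_i^+$ contains some $h\in N_i\setminus B$,
the sequence $b,v,v',h$ contradicts it for $B,N_i$ and $w=y$.
\item Otherwise $N_i^+$ omits both $y$ and the nonempty set
$N_i\setminus B$. Then Lemma~\ref{lem:valley}(i) gives
$N_i^+\setminus N_i=\{v'\}$, so $N_i^+\setminus B=\{v'\}$. Thus $N_i^+$
is the successor of $B$ in $[B,M_i]$, and it contains $H\cap B$. But
$b\notin N_i^+$.
\end{itemize}
This proves the claim.

By the claim and Lemma~\ref{lem:completion}, a pivot of a matching $Q$
inside $V_M\cup V_N$ preserves the conjunction of the properties
\[
Q_1=N_1,\qquad y_{i-1}\in Q_i\quad(2\leq i\leq r),\qquad |Q_r|\leq|N_r|.
\]
So every matching reached from $N$ has first coordinate $N_1$. Every
matching reached from $M$ has first coordinate of size at most
$|M_1|<|N_1|$. This contradicts Lemma~\ref{lem:confluence}.
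\end{proof}

\section{From pivots to linear quotients}\label{sec:LQ}

By~\cite[Lemma~8.2.3]{HH} and Lemma~\ref{lem:leaf}, an order of the
$p$-matchings gives linear quotients if and only if, whenever $M$
precedes $N$, some $N'$ preceding $N$ satisfies
\begin{equation}\label{eq:LQ}
V_{N'}\setminus V_N=\{b\}\quad\text{with }b\in V_M.
\end{equation}
In the next two subsections we assume that all facets have at least two
vertices and that (D1)$_p$ and (D2)$_p$ hold.

\subsection{Flat families and boxes}

A subfamily of $\cC_i$ is \emph{flat} if it is convex and its members all
have the same size. By Lemma~\ref{lem:valley}(ii), consecutive members of
an interval in a flat family differ by the exchange of one vertex.

\begin{Lemma}\label{lem:between}
Let $F=C+y$ and $G=C+a$ be distinct facets, with $y,a\notin C$. If
$H,H'\in\cC_i$, $y\in H$ and $a\in H'$, then $F\in[H,H']$.
\end{Lemma}

\begin{proof}
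Suppose that some $w\in C$ lies outside $H\cup H'$. If a member of
$[H,H']$ contained vertices $v\in H\setminus C$ and $v'\in H'\setminus
C$, then $y,v,v',a$ would contradict Lemma~\ref{lem:cycle}. So each
member meets exactly one of $H\setminus C$ and $H'\setminus C$. Hence
there are consecutive members $P\subseteq H\cup C$ and
$P'\subseteq H'\cup C$ with $P\cap P'\subseteq C$.

By Lemma~\ref{lem:valley}(i) and symmetry, we may assume that
$|P\setminus P'|=1$. Then $P\setminus C=\{v\}$ with $v\in H$. Since
$w\notin P$, we have $P\neq F$ and therefore $v\neq y$. Thus $y\notin P$
and $P\neq H$. It follows that $P$ meets both $H\setminus F$ and
$F\setminus H$ but omits $y\in F\cap H$, against Lemma~\ref{lem:cycle}.
\end{proof}

\begin{Lemma}\label{lem:flat}
Let $\cD\subseteq\cC_i$ be flat, and let $H\in\cC_i$ satisfy
$|H\setminus F|=1$ for some $F\in\cD$. Then $[H,G]\subseteq\cD+H$ for
every $G\in\cD$.
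\end{Lemma}

\begin{proof}
Write $H\setminus F=\{x\}$. If $x\in G$, then $H\in[F,G]\subseteq\cD$.
Otherwise let $F'$ be the last member of $[F,G]$ containing $H-x$. Then
$[H,F']=\{H,F'\}$, and we are done if $F'=G$. If not, the successor of
$F'$ is $F'-y+a$ with $y\in H$ and $a\in G$. Lemma~\ref{lem:between}
gives $F'\in[H,G]$, whence $[H,G]=[H,F']\cup[F',G]$.
\end{proof}

A \emph{level} of $\cC_i$ is a class of the equivalence relation
generated by the pairs $F,G\in\cC_i$ with
$|F\setminus G|=|G\setminus F|=1$. Adding one facet at a time and using
Lemma~\ref{lem:flat}, we see that levels are flat.

A \emph{box} is a nonempty set of $p$-matchings of the form
$\Pi=\{N:N_i\in\cD_i\text{ for all }i\}$, with each $\cD_i\subseteq\cC_i$
flat. Its members have the same degree. Let $\Pi_i$ be the set of their
$i$-th coordinates. By Lemma~\ref{lem:completion}, $\Pi_i$ is flat, and
we may take $\cD_i=\Pi_i$.

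\subsection{Bisection of boxes}

A set $\cE$ of $p$-matchings is \emph{geodesic} if for all $N,M\in\cE$
some sequence of steps toward $M$ leads from $N$ to $M$ within $\cE$.
By Lemma~\ref{lem:interval}, the reverse sequence consists of steps
toward $N$. By induction on $\sum_i|[N_i,M_i]|$, the set $\cE$ is
geodesic as soon as, for any two distinct members, some step from one of
them toward the other ends in $\cE$. Boxes are geodesic by
Lemma~\ref{lem:string}.

We look for an order all of whose initial segments are geodesic. A
similar link between isometric initial segments and shellings is used for
subsets of the cube in~\cite{CCMW}.

\begin{Definition}
Let $\Pi$ be a box and $\cE$ a set of $p$-matchings disjoint from $\Pi$.
The pair $(\cE,\Pi)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\cE$ and $\cE\cup\Pi$ are geodesic, and no member of $\cE$
has larger degree than the members of $\Pi$;
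\item[(A2)] whenever $N\in\cE$ and $N'$ is a $p$-matching such that, for
every $i$, either $N_i=N'_i$ or $N_i,N'_i\in\Pi_i$, we have $N'\in\cE$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:split}
If $(\cE,\Pi)$ is admissible and $|\Pi|\geq2$, then $\Pi$ is the disjoint
union of two boxes $\Pi',\Pi''$ such that $(\cE,\Pi')$ and
$(\cE\cup\Pi',\Pi'')$ are admissible.
\end{Proposition}

\begin{proof}
Call a facet $H$ an \emph{exit of index $i$} if, for some $N\in\Pi$,
replacing $N_i$ by $H$ is a pivot ending in $\cE$. By (A2), every
$p$-matching with $i$-th coordinate $H$ and all other coordinates in the
corresponding families $\Pi_l$ then belongs to $\cE$.

\emph{The choice of the bisection.} We choose an index $j$ and a vertex
$y$ lying in some but not all members of $\Pi_j$, as follows.

\emph{Case I: an exit $H$ of index $i$ meets a member of $\Pi_j$ for some
$j\neq i$.} Let $y$ be the node of $\wh H$ nearest to $c_j$. A member of
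$\cC_j$ meets $H$ if and only if it contains $y$. By the definition of an
exit, some member of $\Pi_j$ misses $H$. Put
$\Pi'=\{N\in\Pi:y\notin N_j\}$.

\emph{Case II: Case I does not apply, and an exit $H$ of index $j$ has a
vertex $y$ lying in some but not all members of $\Pi_j$.} Put
$\Pi'=\{N\in\Pi:y\in N_j\}$.

\emph{Case III: neither case applies.} Take any $j$ and $y$ as above, and
put $\Pi'=\{N\in\Pi:y\in N_j\}$.

In all cases $\Pi'$ and $\Pi''=\Pi\setminus\Pi'$ are boxes. Both new
pairs satisfy (A2), since $\Pi'_l,\Pi''_l\subseteq\Pi_l$ for all $l$ and
$\Pi'_j\cap\Pi''_j=\emptyset$. It remains to prove that $\cE\cup\Pi'$ is
geodesic.

Suppose not. Then there are $N\in\Pi'$ and $M\in\cE$ such that
\begin{equation}\label{eq:bad}
\text{no step from one of $N,M$ toward the other ends in $\cE\cup\Pi'$.}
\end{equation}
As $\cE\cup\Pi$ is geodesic, each of them has a step toward the other
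ending in $\Pi''$. The step from $N$ adds or removes $y$ in coordinate
$j$, so $y$ lies in exactly one of $N_j,M_j$. The step from $M$ replaces
some $M_k$ by a facet $M_k^-\in\Pi_k$, and $M_l\in\Pi_l$ for $l\neq k$.
By (A1) we have $|M_k|\leq|M_k^-|$, so the reverse step is a pivot and
$M_k$ is an exit. A step from $M$ toward $N$ in a coordinate $l\neq k$
would end in $\cE$ by (A2), so there is no such step.

\emph{Contradiction in Case III.} The vertices of $M_k\cap M_k^-$ lie in
all members of $\Pi_k$, so $|M_k\setminus N_k|=1$. Also $M_k$ misses
$N_l$ for $l\neq k$. Replacing $N_k$ by $M_k$ is therefore a step from
$N$ toward $M$ ending in $\cE$, against~\eqref{eq:bad}.

\emph{Contradiction in Case II.} The successor of $N_j$ in $[N_j,M_j]$ is
$N_j-y+a$ with $a\in M_j$. By Lemma~\ref{lem:between}, $N_j\in[H,M_j]$.
Since Case I does not apply, replacing $N_j$ by $H$ in $N$ gives a
matching $N^*$, and $N^*\in\cE$. It differs from $M$ because
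$y\in H\setminus M_j$. So some step from $M$ toward $N^*$ ends in $\cE$.
As $M_j\neq N_j\in[M_j,H]$, this is also a step toward $N$,
against~\eqref{eq:bad}.

\emph{Contradiction in Case I.} Here $H$ meets $M_j$ and misses $N_j$.
Put $l_1=j$. As long as $l_t\neq k$, there is no step from $M$ toward $N$
in coordinate $l_t$, so we can choose $l_{t+1}\neq l_t$ such that
\begin{equation}\label{eq:block}
\text{the successor of $M_{l_t}$ in $[M_{l_t},N_{l_t}]$ meets
$M_{l_{t+1}}$.}
\end{equation}
Then $N_{l_t}$ also meets $M_{l_{t+1}}$. By Lemma~\ref{lem:string}, with
$M$ and $N$ interchanged, the process ends with some $l_r=k$, and
\[
\wh H,\ \wh M_{l_1},\ \wh N_{l_1},\ \ldots,\ \wh M_{l_r},\ \wh N_{l_r}
\]
is a string. By (T3), $\wh H$ misses every $\wh N_{l_t}$. Thus $i$
differs from all $l_t$, and in particular $M_i\in\Pi_i$.

Apply Lemma~\ref{lem:completion} to this string together with $\wh M_i$,
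using the matchings $M$, $N$ and the matching that shows that $H$ is an
exit. The resulting facets $R_l$ lie in $\Pi_l$. They complete
\[
M_i,M_{l_1},\ldots,M_{l_r}\qquad\text{and}\qquad
H,N_{l_1},\ldots,N_{l_r}
\]
to $p$-matchings $M^*$ and $N^*$. Each has one coordinate that is an exit
and all others in the families $\Pi_l$, so $M^*,N^*\in\cE$.

Take a sequence of steps from $M^*$ to $N^*$ within $\cE$, and let $Q$ be
the matching just after the first step in coordinate $k$.
By~\eqref{eq:block}, coordinate $l_t$ cannot move before coordinate
$l_{t+1}$ has moved. Hence $Q_{l_t}=M_{l_t}$ for $t<r$, and $Q_k=M_k^-$.
Just before that step, coordinate $j$ was still $M_j$, which meets $H$;
so $Q_i\neq H$. Now Lemma~\ref{lem:flat} gives $Q_i\in\Pi_i$. Thus
$Q\in\Pi\cap\cE$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:sufficient}
If all facets have at least two vertices and \textnormal{(D1)$_p$} and
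\textnormal{(D2)$_p$} hold, then $I(\Delta)^{[p]}$ has linear quotients.
\end{Theorem}

\begin{proof}
Partition the $p$-matchings into boxes according to the levels of their
coordinates, and list these boxes as $\Pi^1,\ldots,\Pi^m$ in order of
nondecreasing degree. A pivot either lowers the degree or stays in the
same box. By (D2)$_p$, every union $\Pi^1\cup\cdots\cup\Pi^t$ is
therefore geodesic. The pairs $(\Pi^1\cup\cdots\cup\Pi^{t-1},\Pi^t)$ also
satisfy (A2), because the two matchings in that condition lie in the same
box of the partition. So these pairs are admissible.

Repeated use of Proposition~\ref{prop:split} gives a total order of
nondecreasing degree whose initial segments are all geodesic. If $M$
precedes $N$, some step from $N$ toward $M$ ends in a matching $N'$
preceding $N$. This step does not raise the degree, so it is a pivot by
Lemma~\ref{lem:valley}(ii). Its new vertex lies in $V_M$, which
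proves~\eqref{eq:LQ}.
\end{proof}

\subsection{One-vertex facets and the main result}

We now allow arbitrary facets. A facet with one vertex is disjoint from
all other facets.

\begin{Theorem}\label{thm:main}
Let $\Delta$ be a simplicial forest with exactly $s$ one-vertex facets,
and let $\Delta^\circ$ be generated by its other facets. For
$1\leq p\leq\nu(\Delta)$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] $I(\Delta)^{[p]}$ has linear quotients;
\item[\textnormal{(b)}] $I(\Delta)^{[p]}$ is componentwise linear;
\item[\textnormal{(c)}] $I(\Delta)^{[p]}$ is componentwise linearly
related;
\item[\textnormal{(d)}] $\Delta^\circ$ satisfies \textnormal{(D1)$_q$}
and \textnormal{(D2)$_q$} whenever
$\max\{1,p-s\}\leq q\leq\min\{p,\nu(\Delta^\circ)\}$.
\end{enumerate}
If $s=0$, these conditions imply $p\geq\nu(\Delta)-1$.
\end{Theorem}

\begin{proof}
An ideal with linear quotients is componentwise linear, and for a
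componentwise linear squarefree ideal $J$ every nonzero $J_{[D]}$ has a
linear resolution~\cite[Theorem~8.2.15, Proposition~8.2.17]{HH}. Thus
(a)$\Rightarrow$(b)$\Rightarrow$(c). For $s=0$, the rest is
Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} and
Lemma~\ref{lem:frame}.

Let $\{z\}$ be a facet and $\Delta'=\Delta_{V-z}$. Then
\[
I(\Delta)^{[p]}=x_zI(\Delta')^{[p-1]}+I(\Delta')^{[p]}.
\]
Here $I(\Delta')^{[0]}=S$, and we regard $S$ and $0$ as satisfying (a)
and (c). By induction on $s$, it suffices to show that (c) passes from
$I(\Delta)^{[p]}$ to the two powers of $I(\Delta')$, and that (a) passes
back.

Assume (c), and let $W\subseteq V-z$. The graph $G_p(W,D)$ is the same
for $\Delta$ and $\Delta'$, so $I(\Delta')^{[p]}$ satisfies (c). Now let
$D$ be the degree of a $(p-1)$-matching of $\Delta'$. Then $D+1$ is the
degree of a $p$-matching of $\Delta$, so $G_p(W+z,D+1)$ is connected. To
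a vertex $U$ of this graph assign $\{U-z\}$ if $z\in U$, and
$\{U-u:u\in U\}$ otherwise. These sets are nonempty cliques of
$G_{p-1}(W,D)$, and they cover its vertices. For adjacent $U,U'$, the two
cliques are joined by an edge if $z\in U\cap U'$, and share the vertex
$U\cap U'$ otherwise. Hence $G_{p-1}(W,D)$ is connected, and
$I(\Delta')^{[p-1]}$ satisfies (c).

Finally, suppose that both powers of $I(\Delta')$ have linear quotients.
List the matchings containing $\{z\}$ first and the others afterwards,
each group in its given order. If $M$ is in the first group and $N$ in
the second, replacing any facet of $N$ by $\{z\}$ gives~\eqref{eq:LQ}
with $b=z$.
\end{proof}

The next example shows that (D2)$_p$ cannot be restricted to pairs of
matchings differing in a bounded number of facets.

\begin{Example}\label{ex:long}
For $p\geq2$, let $\Delta$ be the simplicial tree with facets
\[
F_1=\{u,u',v_1\},\qquad F_t=\{v_{t-1},v_t\}\quad(1<t<2p),\qquad
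F_{2p}=\{v_{2p-1},w,w'\}.
\]
Then $\nu(\Delta)=p$. The $p$-matchings are $N^0,\ldots,N^p$, where
$N^k_i=F_{2i-1}$ for $i\leq k$ and $N^k_i=F_{2i}$ for $i>k$. For $0<k<p$,
the steps from $N^k$ to $N^{k\pm1}$ are pivots. So the only pair
violating (D2)$_p$ is $N^0,N^p$, and these matchings have no facet in
common. Correspondingly,
\[
(I(\Delta)^{[p]})_{[2p+1]}=
x_{v_1}\cdots x_{v_{2p-1}}\,(x_ux_{u'},\,x_wx_{w'})
\]
is not linearly related. Yet a $(p-1)$-matching leaves room for at most
two facets, and these generate an ideal with linear quotients.
\end{Example}

The existence of a host tree alone does not give
Theorem~\ref{thm:main}: the $4$-path ideal of a tree
in~\cite[Example~5.8]{ANQV} is linearly related but has no linear
resolution.

\section{Betti numbers of squarefree powers}\label{sec:betti}

In this section $\Delta$ is again an arbitrary simplicial forest. We
split the Stanley--Reisner complex of $I(\Delta)^{[p]}$ at a vertex whose
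link lies in a cone inside its deletion. This is the mechanism behind the
grapes of Marietti and Testa~\cite{MT}. The point is to show that such a
vertex exists at every stage, and for this we prove a stronger statement
that is suited to induction.

Let $f\colon2^R\to\mathbb Z$ be a function. Distinct elements $x,y\in R$
form a \emph{comparable pair} for $f$ if each of the two functions
\[
\alpha_f(U)=f(U+x)-f(U+y),\qquad \gamma_f(U)=f(U+x+y)-f(U)-1,
\]
defined for $U\subseteq R\setminus\{x,y\}$, is everywhere nonnegative or
everywhere nonpositive.

\begin{Lemma}\label{lem:comparable}
Let $Z,R\subseteq V$ be disjoint, with $|R|\geq2$. Then the function
$f(U)=\nu(Z\cup U)$ on $2^R$ has a comparable pair.
\end{Lemma}

\begin{proof}
We may assume that $V=Z\cup R$, and we use induction on the number of
facets. If there is none, every pair is comparable. Otherwise let $F$ be
a good leaf. The sets $F\cap H$ form a chain, so some $z\in F$ lies in
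all facets meeting $F$. Consequently
\begin{equation}\label{eq:greedy}
\nu(W)=1+\nu(W\setminus F)=1+\nu(W-z)\qquad\text{whenever }F\subseteq W.
\end{equation}

If $F\cap R=\emptyset$, then $f(U)=1+\nu((Z\setminus F)\cup U)$, and we
apply induction to $\Delta_{V\setminus F}$.

If $F\cap R$ has two elements, we can name them $x,y$ so that every facet
containing $y$ contains $x$. For $U\subseteq R\setminus\{x,y\}$ we then
have $f(U+y)=f(U)$. Adding a vertex raises $f$ by $0$ or $1$, so
$\alpha_f\geq0$ and $\gamma_f\leq0$.

Finally, let $F\cap R=\{y\}$. Let $\Delta'$ be generated by the facets
avoiding $y$, and put $g(U)=\nu(\Delta'_{(Z-z)\cup U})$ for
$U\subseteq(R-y)+z$. By induction, $g$ has a comparable pair. Whether or
not $z=y$, equation~\eqref{eq:greedy} gives
\[
f(U)=g(U+z),\qquad f(U+y)=g(U)+1\qquad(U\subseteq R-y).
\]
If the pair for $g$ does not involve $z$, then $\alpha_f$ and $\gamma_f$
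take the same sets of values as $\alpha_g$ and $\gamma_g$, so the same
pair works for $f$. If the pair is $x,z$, then for the pair $x,y$ we
obtain $\alpha_f=\gamma_g$ and $\gamma_f=\alpha_g$.
\end{proof}

The proof finds the pair by successive removals of good leaves. For
disjoint $Z,R\subseteq V$ with $R\neq\emptyset$, we define a set
$\cP(Z,R)$ recursively. Put $\cP(Z,\{y\})=\{(Z,y)\}$. If $|R|\geq2$,
choose a comparable pair $x,y$, named so that $\alpha_f\geq0$, and put
\[
\cP(Z,R)=\cP(Z,R-x)\sqcup\cP(Z+x,R-x).
\]
Set $\cP(W)=\cP(\emptyset,W)$. A pair $(U,y)$ is \emph{$p$-critical} if
$\nu(U)<p\leq\nu(U+y)$.

\begin{Theorem}\label{thm:betti}
Let $p\geq1$ and $\emptyset\neq W\subseteq V$. Over every field,
$\beta_{i,W}(I(\Delta)^{[p]})$ is the number of $p$-critical pairs
$(U,y)\in\cP(W)$ with $|W\setminus U|=i+1$. In particular, the
multigraded Betti numbers of $I(\Delta)^{[p]}$ do not depend on $K$, and
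for $p\leq\nu(\Delta)$
\[
\reg I(\Delta)^{[p]}=
1+\max\{|U|:(U,y)\in\cP(W)\text{ is $p$-critical for some }W\}.
\]
\end{Theorem}

\begin{proof}
Consider the simplicial complexes
$\Sigma(Z,R)=\{U\subseteq R:\nu(Z\cup U)<p\}$, which may be void. We show
by induction on $|R|$ that $\dim_K\widetilde H_q(\Sigma(Z,R);K)$ is the
number of $p$-critical pairs $(U,y)\in\cP(Z,R)$ with
$|U\setminus Z|=q+1$.

If $R=\{y\}$, the complex is $\{\emptyset\}$ when $(Z,y)$ is
$p$-critical, and is void or a point otherwise. Let $|R|\geq2$, and let
$x,y$ be the chosen pair. The deletion and the link of $x$ in
$\Sigma(Z,R)$ are $\Sigma(Z,R-x)$ and $\Sigma(Z+x,R-x)$. If $U$ belongs
to the link, then $U+y$ belongs to the deletion. This is clear if
$y\in U$, and follows from $f(U+y)\leq f(U+x)<p$ otherwise. The inclusion
of the link in the deletion thus factors through a cone, so it is zero on
reduced homology. The long exact sequence of the link and the deletion
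gives
\[
\widetilde H_q(\Sigma(Z,R))\cong
\widetilde H_q(\Sigma(Z,R-x))\oplus\widetilde H_{q-1}(\Sigma(Z+x,R-x)),
\]
which completes the induction.

Now $\Sigma(\emptyset,W)$ is the restriction to $W$ of the
Stanley--Reisner complex of $I(\Delta)^{[p]}$. By Hochster's
formula~\cite[Theorem~8.1.1]{HH}, the Betti numbers vanish outside the
squarefree multidegrees, and
\[
\beta_{i,W}(I(\Delta)^{[p]})=
\dim_K\widetilde H_{|W|-i-2}(\Sigma(\emptyset,W);K).
\]
This is the stated count. A critical pair contributes in homological
degree $i$ with $|W|-i=|U|+1$, which gives the regularity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANQV} M.~Amalore Nambi, F.~Navarra, A.~A.~Qureshi and D.~Veer,
\emph{Squarefree powers of simplicial forests}, arXiv:2611.27531.

\bibitem{BHZ} M.~Bigdeli, J.~Herzog and R.~Zaare-Nahandi, \emph{On the
index of powers of edge ideals}, Comm. Algebra \textbf{46} (2018),
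1080--1095.

\bibitem{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran and M.~K.~Warmuth,
\emph{Unlabeled sample compression schemes and corner peelings for ample
and maximum classes}, J. Comput. System Sci. \textbf{127} (2022), 1--28.

\bibitem{CFL} M.~Crupi, A.~Ficarra and E.~Lax, \emph{Matchings,
squarefree powers and Betti splittings}, arXiv:2304.00255.

\bibitem{EF} N.~Erey and S.~Faridi, \emph{Multigraded Betti numbers of
simplicial forests}, J. Pure Appl. Algebra \textbf{218} (2014),
1800--1805.

\bibitem{Faridi} S.~Faridi, \emph{The facet ideal of a simplicial
complex}, Manuscripta Math. \textbf{109} (2002), 159--174.

\bibitem{Golumbic} M.~C.~Golumbic, \emph{Algorithmic Graph Theory and
Perfect Graphs}, Academic Press, 1980.

\bibitem{HH} J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Graduate
Texts in Mathematics 260, Springer, 2011.

\bibitem{HHTZ} J.~Herzog, T.~Hibi, N.~V.~Trung and X.~Zheng,
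\emph{Standard graded vertex cover algebras, cycles and leaves}, Trans.
Amer. Math. Soc. \textbf{360} (2008), 6231--6249.

\bibitem{KNQ} E.~Kamberi, F.~Navarra and A.~A.~Qureshi, \emph{On
squarefree powers of simplicial trees}, arXiv:2406.13670.

\bibitem{Lehel} J.~Lehel, \emph{A characterization of totally balanced
hypergraphs}, Discrete Math. \textbf{57} (1985), 59--65.

\bibitem{MT} M.~Marietti and D.~Testa, \emph{A uniform approach to
complexes arising from forests}, Electron. J. Combin. \textbf{15} (2008),
R101.

\bibitem{MS} M.~Mittal and K.~Saloni, \emph{Squarefree monomial ideals
with linear quotients}, arXiv:2612.11296.

\bibitem{Namiq} M.~R.~Namiq, \emph{Regularity and linear quotients of
powers of facet ideals of simplicial forests}, arXiv:2612.07297.

\bibitem{NQT} F.~Navarra, A.~A.~Qureshi and N.~Terai, \emph{On the
linearity of squarefree powers of edge ideals}, arXiv:2607.00838.

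\bibitem{Zheng} X.~Zheng, \emph{Resolutions of facet ideals}, Comm.
Algebra \textbf{32} (2004), 2301--2324.

\end{thebibliography}

\end{document}
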